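\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\p}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\lr}[1]{\left\langle #1\right\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}

\title[A fourth-order dispersive flow of closed curves]
{A short proof of local existence and uniqueness for a fourth-order
dispersive flow of closed curves on compact Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Onodera proved that a fourth-order dispersive flow equation for closed
curves on a compact Riemann surface of constant curvature has a unique
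time-local solution. We give a short and self-contained proof of this
theorem. Ordinary differential equations in time for a moving frame show
that the flow is equivalent to a scalar equation with a fixed twisted
periodicity condition. One linear energy estimate then yields existence,
uniqueness and continuity in time. Neither parabolic regularization nor
the second fundamental form of an embedding is needed.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:introduction}

Several models of spin chains and vortex filaments lead to dispersive
equations whose unknown is a curve on a surface. Their initial value
problems present two difficulties. The nonlinearity contains derivatives,
which may defeat the classical energy method, and two solutions cannot be
subtracted without an auxiliary choice such as an embedding. This paper
gives a short treatment of both difficulties for the flow studied by
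Onodera in \cite{O17}.

Let $N$ be a compact Riemann surface with complex structure $J$ and
hermitian metric $g$, and let $\TT=\RR/2\pi\mathbb{Z}$. We look for a map
$u=u(t,x)$ into $N$, with $x\in\TT$, such that
\begin{align}
u_t&=a\,J_u\nabla_x^3u_x+\{\lambda+b\,g(u_x,u_x)\}J_u\nabla_xu_x
+c\,g(\nabla_xu_x,u_x)J_uu_x,
\label{eq:pde}\\
u(0,x)&=u_0(x).
\label{eq:data}
\end{align}
Here $\nabla_x$ is the covariant derivative along $u$, and $a\ne0$, $b$,
$c$, $\lambda$ are real constants. On the round sphere, special cases of
\eqref{eq:pde} describe a Heisenberg chain with biquadratic exchange
\cite{LPD} and a vortex filament with a deformable core \cite{FM}.

For curves parametrized by $\RR$, Chihara and Onodera \cite{CO} solved the
problem by means of the local smoothing effect, which is not available on
$\TT$. For closed curves, Chihara \cite{Chihara} analyzed an associated
linear system and found that constant curvature makes it well-posed.
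Onodera then solved the nonlinear problem on the sphere \cite{Osphere} and
on every compact Riemann surface of constant curvature \cite{O17}. His
existence proof combines parabolic regularization with a gauged energy.
His uniqueness proof requires a second and much longer computation, for
the difference of two solutions in an ambient Euclidean space. He later
extended the gauged energy method to locally Hermitian symmetric targets
\cite{O19,O22}.

Our purpose is to give a simpler proof of the following statement. For
$k\geqslant6$ it is \cite[Theorem~1.1]{O17}, and the argument covers $k=5$
at no extra cost.

\begin{theorem}
\label{theorem:main}
Let $(N,J,g)$ be a compact Riemann surface of constant sectional curvature
$S$, and let $k\geqslant5$ be an integer. If $u_0\in C(\TT;N)$ and
$u_{0x}\in H^k(\TT;TN)$, then there is $T=T(\|u_{0x}\|_{H^4(\TT;TN)})>0$
for which \eqref{eq:pde}--\eqref{eq:data} has exactly one solution
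$u\in C([-T,T]\times\TT;N)$ with $u_x\in C([-T,T];H^k(\TT;TN))$.
\end{theorem}

\underline{Notation.}\
For a vector field $Y$ along a closed curve we put
\[
\|Y\|_{H^m(\TT;TN)}^2=\sum_{j=0}^m\int_\TT g(\nabla_x^jY,\nabla_x^jY)\,dx.
\]
The condition $u_x\in C(I;H^m(\TT;TN))$ means that
$(\iota\circ u)_x\in C(I;H^m(\TT;\RR^d))$ for a fixed smooth embedding
$\iota:N\to\RR^d$. If $m\geqslant5$, it makes $\nabla_x^ju_x$ continuous
for $j\leqslant4$. For a solution of \eqref{eq:pde}, $u_t$ and
$\nabla_xu_t$ are then continuous too. We identify maps on $\TT$ with
$2\pi$-periodic maps on $\RR$. Complex numbers act on tangent vectors by
$zY=(\Re z)Y+(\Im z)JY$. Since $\nabla J=0$, the covariant derivatives are
complex linear.

\begin{remark}
The time $T$ also depends on $a,b,c,\lambda,S$, but not on $k$. Uniqueness
is proved in the class $u_x\in C(I;H^5(\TT;TN))$ for any compact interval
$I\ni0$.
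\end{remark}

The proof starts from the observation that \eqref{eq:pde} makes
$g(u_t,J_uu_x)$ the $x$-derivative of a local expression $\Phi$. Take a
unit vector field that is parallel along $u_0$, and let it evolve by
$\nabla_te=-S\Phi J_ue$. If $S$ is constant, then $e$ stays parallel in
$x$ and its holonomy does not change. Writing $u_x=qe$, we obtain a scalar
equation for $q$ in a fixed linear space. Conversely, $q$ determines
$(u,e)$ through an ordinary differential equation in $t$. The same
equation shows that the curve stays closed, which answers the question,
left open in the introduction of \cite{O17}, of how to recover $u$ from
reduced variables.

It remains to solve the scalar equation. The derivatives of a solution and
the difference of two solutions satisfy linear equations of the same form,
and the loss of derivatives in that form is removed by the single identity
\eqref{eq:cancel}. We state the outcome as a H\"older bound in time for
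the squared $H^1$ norm. This bound gives uniqueness, uniform estimates for
Galerkin approximations, and strong continuity in time.

Both parts rest on earlier ideas. The passage from $u$ to $q$ is the
transformation of Hasimoto \cite{Hasimoto}, in the geometric form of
\cite{CSU,Koiso}. It was computed for the fourth-order flow in
\cite{O08,O24}, and a moving frame on $\TT$ is used in \cite{Chihara}. For
second-order flows, the recovery of a map from its frame system is treated
in \cite{NSVZ}, and the holonomy of closed curves in \cite{RRS,Terng}.
With periodic boundary conditions, our scalar equation is the one solved
by Segata \cite{Segata}; see \cite{Osys,O26} for systems. The correction
$Q$ in Lemma~\ref{lemma:energy}, and its use at the $H^1$ level for
differences, are due to Segata, who followed Kwon \cite{Kwon}. This
correction is also the quadratic form of the gauge transformation in
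\cite{Chihara,O17}. What we add is the exact equivalence for closed curves
and the reduction of all the analysis to one short lemma. None of the
results just cited is used in the proof.

Section~\ref{section:existence} solves the scalar equation and constructs
$u$. Section~\ref{section:proof} proves that $u$ is unique.

\section{Existence of a time-local solution}
\label{section:existence}

In this section we prove the existence part of Theorem~\ref{theorem:main}.

\begin{theorem}
\label{theorem:existence}
Under the hypotheses of Theorem~\ref{theorem:main}, there are
$T=T(\|u_{0x}\|_{H^4(\TT;TN)})>0$ and a solution $u$ of
\eqref{eq:pde}--\eqref{eq:data} with $u_x\in C([-T,T];H^k(\TT;TN))$.
\end{theorem}

Replacing $u(t,x)$ by $u(t/a,x)$ divides all the coefficients by $a$, so
we assume $a=1$ from now on. Throughout, $I$ is a compact time interval.
The proof has four steps.

\medskip
\noindent{\bf 1. A moving frame and the reduced equation.}

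Let $UN$ be the unit tangent bundle of $N$. We call a map
$E=(u,e):I\times\RR\to UN$ \emph{regular} if it is $C^1$ and $E_t$ has a
continuous $x$-derivative. By Schwarz's theorem, both mixed derivatives
then exist and are equal.

Regular maps will come from the following classical fact
\cite[Chapter~V, Theorem~3.1]{Hartman}. Suppose that $Z(t,x,E)$ and its
first derivatives in $(x,E)$ are continuous, and that $E(0,x)$ is $C^1$.
Then the solution of $E_t=Z(t,x,E)$ is unique and is $C^1$ in $(t,x)$. The
equation itself then shows that $E$ is regular.

\begin{lemma}
\label{lemma:frame}
Let $(u,e)$ be regular. Define complex functions $q,p$ and real functions
$\xi,\eta$ by
\[
u_x=qe,\qquad u_t=pe,\qquad \nabla_xe=i\xi e,\qquad \nabla_te=i\eta e.
\]
Then
\begin{equation}
q_t=p_x+i\xi p-i\eta q,\qquad \xi_t=\eta_x+S\Im(\bar qp).
\label{eq:structure}
\end{equation}
\end{lemma}

\begin{proof}
The first equation is $\nabla_tu_x=\nabla_xu_t$. The second follows from
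\begin{align*}
i(\xi_t-\eta_x)e&=(\nabla_t\nabla_x-\nabla_x\nabla_t)e
=S\{g(u_x,e)u_t-g(u_t,e)u_x\}\\
&=S\{(\Re q)p-(\Re p)q\}e=iS\Im(\bar qp)e.
\end{align*}
The only second derivatives involved are the mixed ones.
\end{proof}

If $\xi=0$, then $\nabla_x^ju_x=(\p_x^jq)e$, and \eqref{eq:pde} says that
$p=P(q)$, where
\[
P(q)=i\{q_{xxx}+(\lambda+b|q|^2)q_x+c\Re(\bar qq_x)q\}.
\]
Put
\[
\Phi(q)=\Re(\bar qq_{xx})-\frac12|q_x|^2+\frac\lambda2|q|^2
+\frac{b+c}4|q|^4.
\]
Then
\begin{equation}
\Im(\bar qP(q))
=\Re(\bar qq_{xxx})+\{\lambda+(b+c)|q|^2\}\Re(\bar qq_x)
=\p_x\Phi(q).
\label{eq:exact}
\end{equation}
Since $S$ is constant, the choice $\xi=0$, $p=P(q)$, $\eta=-S\Phi(q)$
satisfies the second equation of \eqref{eq:structure} identically. The
first becomes the \emph{reduced equation}
\begin{equation}
q_t=\p_xP(q)+iS\Phi(q)q=iq_{xxxx}+iF(q).
\label{eq:reduced}
\end{equation}
Expanding the middle expression, we find
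\[
F(q)=(\lambda+\alpha|q|^2)q_{xx}+\beta q^2\bar q_{xx}
+\gamma\bar qq_x^2+\delta q|q_x|^2+F_0(q),
\]
where $F_0(q)=\frac{\lambda S}2|q|^2q+\frac{(b+c)S}4|q|^4q$ and
\[
\alpha=b+\frac{c+S}2,\qquad \beta=\frac{c+S}2,\qquad
\gamma=b+\frac c2,\qquad \delta=b+\frac{3c-S}2.
\]
We shall use only that these constants are real.

\medskip
\noindent{\bf 2. The energy estimate.}

Fix $\theta\in[0,1)$ and put $\omega=\exp(2\pi i\theta)$. Let $H^s_\theta$
be the space of series
$\psi=\sum_{l\in\mathbb{Z}}\psi_l\exp(i(l+\theta)x)$ with
\[
\|\psi\|_s^2=2\pi\sum_l\bigl(1+(l+\theta)^2\bigr)^s|\psi_l|^2<\infty.
\]
For an integer $m\geqslant0$, $H^m_\theta$ consists of the functions
$\psi\in H^m_{\mathrm{loc}}(\RR)$ with $\psi(x+2\pi)=\omega\psi(x)$. Note
that $F$ preserves this periodicity condition. We have
$\sup|\psi|\leqslant C\|\psi\|_1$ and, for $m\geqslant1$,
\begin{equation}
\|\psi\|_m^2=\sum_{j=0}^{m-1}\binom{m-1}{j}\|\p_x^j\psi\|_1^2.
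\label{eq:binomial}
\end{equation}
We use the real inner product
$\lr{\psi,\chi}=\Re\int_0^{2\pi}\psi\bar\chi\,dx$. All integrands below
are periodic, so integration by parts produces no boundary terms. Let
$\Pi_n$ be the orthogonal projection onto the modes $|l|\leqslant n$. It
commutes with $\p_x$ and does not increase any norm $\|\cdot\|_s$.
Constants may depend on $b,c,\lambda,S$, but never on $\theta$ or $n$.

Given $q$ and an integer $j\geqslant0$, define
\[
L_jw=Aw_{xx}+B\bar w_{xx}+Gw_x+K\bar w_x,
\]
where
\begin{alignat*}{2}
A&=\lambda+\alpha|q|^2,&\qquad
G&=j\alpha(|q|^2)_x+2\gamma\bar qq_x+\delta q\bar q_x,\\
B&=\beta q^2,&
K&=(2j\beta+\delta)qq_x.
\end{alignat*}
The essential properties are that $A$ is real and that
\begin{equation}
\Re G=2\rho_x,\qquad\text{where}\quad
\rho=\frac14(2j\alpha+2\gamma+\delta)|q|^2.
\label{eq:rho}
\end{equation}

\begin{lemma}
\label{lemma:energy}
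Let $I$ have length $\tau\leqslant1$, and let $\Pi$ be the identity or one
of the $\Pi_n$. Suppose that
$q,w\in C(I;H^4_\theta)\cap C^1(I;H^0_\theta)$ and $r\in C(I;H^1_\theta)$
satisfy, on $I$,
\begin{gather*}
w_t=iw_{xxxx}+i\Pi(L_jw+r),\qquad \Pi w=w,\\
\|q\|_4+\|q_t\|_0\leqslant M,\qquad \|w\|_1+\|r\|_1\leqslant\mu.
\end{gather*}
Then there is $C=C(j,M)$ such that
\[
\bigl|\,\|w(t)\|_1^2-\|w(s)\|_1^2\,\bigr|\leqslant C\tau^{1/4}\mu^2
\qquad(s,t\in I).
\]
\end{lemma}

\begin{proof}
The functions $A,B,\rho$ and their first three $x$-derivatives are bounded
by $C$, and so are $G,K,G_x,K_x$. Also $\rho_t$ and $B_t$ are bounded by
$C$ in $L^2(0,2\pi)$. Put
\[
f=L_jw+r,\qquad z=\rho w+B\bar w,\qquad Q=\lr{z,w}.
\]
Then $\|z\|_1\leqslant C\mu$, and one integration by parts gives
$\|f\|_{-1}\leqslant C\mu$.

Since $\lr{iw_{xxxx},w_{xx}}=0$ and $\Pi w_{xx}=w_{xx}$, we have
\[
\frac12\frac{d}{dt}\|w_x\|_0^2=-\lr{w_t,w_{xx}}=\lr{iw_{xx},f}.
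\]
The map $w\mapsto z$ is symmetric for $\lr{\cdot,\cdot}$, and
$|\lr{i\Pi f,z}|\leqslant\|f\|_{-1}\|z\|_1$. Hence
\[
\frac12\frac{dQ}{dt}=\lr{w_t,z}+\frac12\lr{\rho_tw+B_t\bar w,w}
=\lr{iw_{xx},z_{xx}}+O(\mu^2).
\]
In $f-z_{xx}$ the terms $B\bar w_{xx}$ cancel, and by \eqref{eq:rho} so do
the terms $(\Re G)w_x$. What remains is
\begin{equation}
\begin{split}
f-z_{xx}={}&(A-\rho)w_{xx}+i(\Im G)w_x+(K-2B_x)\bar w_x\\
&+(r-\rho_{xx}w-B_{xx}\bar w).
\end{split}
\label{eq:cancel}
\end{equation}
Pair these four terms with $iw_{xx}$. The first gives zero because
$A-\rho$ is real. The second and third give
\[
\frac12\int_0^{2\pi}(\Im G)\,(|w_x|^2)_x\,dx
\quad\text{and}\quad
\frac12\Re\int_0^{2\pi}i\,\overline{(K-2B_x)}\,(w_x^2)_x\,dx,
\]
which are $O(\mu^2)$ after an integration by parts. The fourth term is
$O(\mu)$ in $H^1_\theta$, while $\|w_{xx}\|_{-1}\leqslant\mu$, so it also
contributes $O(\mu^2)$. Therefore
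\begin{equation}
\Bigl|\frac{d}{dt}\bigl(\|w_x\|_0^2-Q\bigr)\Bigr|\leqslant C\mu^2.
\label{eq:modified}
\end{equation}

Finally, the equation gives $\|w_t\|_{-3}\leqslant C\mu$. By H\"older's
inequality for the Fourier coefficients,
\[
\|w(t)-w(s)\|_0\leqslant
\|w(t)-w(s)\|_{-3}^{1/4}\,\|w(t)-w(s)\|_1^{3/4}
\leqslant C\tau^{1/4}\mu.
\]
Moreover, $\rho$ and $B$ vary on $I$ by at most $C\tau$ in $L^2(0,2\pi)$.
Thus $\|w\|_0^2$ and $Q$ vary on $I$ by at most $C\tau^{1/4}\mu^2$.
Together with \eqref{eq:modified}, this proves the lemma.
\end{proof}

\medskip
\noindent{\bf 3. Solution of the reduced equation.}

\begin{proposition}
\label{proposition:reduced}
\textup{(i)} Two solutions of \eqref{eq:reduced} in $C(I;H^4_\theta)$ that
agree at one time agree on $I$.

\textup{(ii)} For every $R>0$ there is $T>0$, independent of $\theta$ and
$k$, with the following property. If $k\geqslant5$, $q_0\in H^k_\theta$
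and $\|q_0\|_4\leqslant R$, then \eqref{eq:reduced} has a solution
$q\in C([-T,T];H^k_\theta)$ with $q(0)=q_0$.
\end{proposition}

\begin{proof}
For \eqref{eq:reduced} and for its projected version \eqref{eq:galerkin}
below, a solution in $C(I;H^4_\theta)$ lies in $C^1(I;H^0_\theta)$, and a
bound for $\|q\|_4$ gives one for $\|q_t\|_0$. So the constant $M$ in
Lemma~\ref{lemma:energy} is controlled by $\max\|q\|_4$.

(i) Let $q,v$ be the two solutions and $w=q-v$. Then
$F(q)-F(v)=L_0w+r$, where
\begin{align*}
r={}&\alpha(|q|^2-|v|^2)v_{xx}+\beta(q^2-v^2)\bar v_{xx}
+\gamma(\bar wv_x^2-\bar qw_x^2)\\
&+\delta(w|v_x|^2-q|w_x|^2)+F_0(q)-F_0(v).
\end{align*}
Since $q,v,w$ and their first three $x$-derivatives are bounded, we have
$\|r\|_1\leqslant C\|w\|_1$. Let $I'\subset I$ be an interval of length
$\tau\leqslant1$ containing a time at which $w$ vanishes.
Lemma~\ref{lemma:energy} gives
\[
\max_{I'}\|w\|_1^2\leqslant C\tau^{1/4}\max_{I'}\|w\|_1^2,
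\]
with $C$ independent of $I'$. Hence $w=0$ on $I'$ if $C\tau^{1/4}<1$.
Finitely many such steps cover $I$.

(ii) Let $q^n$ be the maximal solution of the ordinary differential
equation
\begin{equation}
q_t=iq_{xxxx}+i\Pi_nF(q),\qquad q(0)=\Pi_nq_0,
\label{eq:galerkin}
\end{equation}
in the finite-dimensional range of $\Pi_n$.

\emph{Uniform bounds.} Let $m\geqslant4$, $m'=\max\{4,m-1\}$ and
$0\leqslant j\leqslant m-1$. By the Leibniz rule,
\[
\p_x^jF(q)=L_j\p_x^jq+r_j,
\]
where $r_j$ is a linear combination of products of $q,\bar q$ and their
derivatives. Each product has at most $j+2$ derivatives in all, and at
most $\max\{j,1\}$ on any one factor. So each product in $r_j$ or
$\p_xr_j$ has at most $m+2$ derivatives in all, and at most $m$ on any one
factor. Estimate a factor of highest order in $L^2$. The other factors
have order at most $\lfloor m/2\rfloor+1\leqslant m'-1$, and we estimate
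them in $L^\infty$. This gives $\|r_j\|_1\leqslant C\|q\|_m$, with $C$
depending only on $m$ and a bound for $\|q\|_{m'}$.

Apply Lemma~\ref{lemma:energy} with $q=q^n$ and $w=\p_x^jq^n$, and sum
over $j$ using \eqref{eq:binomial}. On any interval $I$ of length
$\tau\leqslant1$ on which $q^n$ exists, we get
\begin{equation}
\bigl|\,\|q^n(t)\|_m^2-\|q^n(s)\|_m^2\,\bigr|
\leqslant C_m\tau^{1/4}\max_I\|q^n\|_m^2
\qquad(s,t\in I),
\label{eq:apriori}
\end{equation}
where $C_m$ depends only on $m$ and a bound for $\max_I\|q^n\|_{m'}$.

Take the constant $C_4$ that corresponds to the bound $2R$, and choose
$T\in(0,1]$ with $4C_4T^{1/4}\leqslant1$. If $|t|\leqslant T$ and
$\|q^n\|_4\leqslant2R$ between $0$ and $t$, then \eqref{eq:apriori} gives
$\|q^n(t)\|_4^2\leqslant2R^2<(2R)^2$. By continuity, $q^n$ exists on
$[-T,T]$ and satisfies $\|q^n\|_4\leqslant2R$ there.

Next let $5\leqslant m\leqslant k$, and suppose that $\|q^n\|_{m-1}$ is
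bounded on $[-T,T]$ uniformly in $n$. Then $C_m$ is independent of $n$. On
every subinterval with $C_m\tau^{1/4}\leqslant1/2$, \eqref{eq:apriori}
gives $\max\|q^n\|_m^2\leqslant2\min\|q^n\|_m^2$. Starting from $t=0$ and
covering $[-T,T]$ by finitely many such subintervals, we bound $\|q^n\|_m$
uniformly in $n$. By induction, $(q^n)$ is bounded in
$C([-T,T];H^k_\theta)$.

\emph{Passage to the limit.} The $q^n$ are also uniformly Lipschitz in $t$
with values in $H^0_\theta$. By interpolation and the Arzel\`a--Ascoli
theorem, a subsequence converges in $C([-T,T];H^{k-1}_\theta)$ to some
$q$. Since $k-1\geqslant4$, we may pass to the limit in the integrated
form of \eqref{eq:galerkin}. Thus $q$ solves \eqref{eq:reduced} and
$q(0)=q_0$.

\emph{Continuity in $H^k_\theta$.} The limit $q$ is bounded in
$H^k_\theta$ and continuous in $H^{k-1}_\theta$, hence weakly continuous
in $H^k_\theta$. By \eqref{eq:apriori} and weak lower semicontinuity,
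\[
\|q(t)\|_k^2\leqslant\|q_0\|_k^2+C|t|^{1/4}.
\]
So $q$ is strongly continuous in $H^k_\theta$ at $t=0$. For any other
$t_0\in[-T,T]$, repeat the construction with the value $q(t_0)$ at time
$t_0$. The new solution is strongly continuous at $t_0$, and by (i) it
agrees with $q$ near $t_0$.
\end{proof}

\medskip
\noindent{\bf 4. Recovery of the closed curve.}

\begin{proof}[Proof of Theorem~\ref{theorem:existence}]
Choose a parallel unit vector field $e_0$ along $u_0:\RR\to N$. Its
translate by $2\pi$ is another such field. Hence
\[
e_0(x+2\pi)=\bar\omega e_0(x)
\]
for a constant $\omega=\exp(2\pi i\theta)$ with $\theta\in[0,1)$. Write
$u_{0x}=q_0e_0$. Since $\nabla_x^ju_{0x}=(\p_x^jq_0)e_0$, we have
$q_0\in H^k_\theta$ and $\|q_0\|_4\leqslant3\|u_{0x}\|_{H^4(\TT;TN)}$. Let
$T$ and $q$ be given by Proposition~\ref{proposition:reduced} with
$R=1+3\|u_{0x}\|_{H^4(\TT;TN)}$.

Put $p=P(q)$ and $\eta=-S\Phi(q)$. As $k\geqslant5$, the functions
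$p,p_x,\eta,\eta_x,q_t$ are continuous. For each $x\in\RR$, solve
\begin{equation}
u_t=pe,\qquad \nabla_te=i\eta e,\qquad (u,e)(0,x)=(u_0(x),e_0(x)).
\label{eq:ode}
\end{equation}
For $E=(u,e)\in UN$ this is the equation
\[
E_t=(\Re p)X_1(E)+(\Im p)X_2(E)+\eta X_3(E),
\]
where the smooth vector fields $X_1,X_2$ are the horizontal lifts of
$e,Je$, and $X_3$ generates the rotation of the fibers. Since $UN$ is
compact, the solution exists on $[-T,T]$. It is regular by Step~1.

\emph{The curve is closed.} We have $p(t,x+2\pi)=\omega p(t,x)$ and
$\eta(t,x+2\pi)=\eta(t,x)$. Therefore $(u(t,x),\bar\omega e(t,x))$ solves
\eqref{eq:ode} for the parameter $x+2\pi$. Uniqueness for \eqref{eq:ode}
gives $u(t,x+2\pi)=u(t,x)$.

\emph{The curve solves \eqref{eq:pde}.} Write $u_x=\tilde qe$ and
$\nabla_xe=i\xi e$. By Lemma~\ref{lemma:frame}, for each $x$ the pair
$(\tilde q,\xi)$ solves the real-linear inhomogeneous system
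\[
\tilde q_t=p_x+i\xi p-i\eta\tilde q,\qquad
\xi_t=\eta_x+S\Im(\overline{\tilde q}\,p),
\]
with initial value $(q_0(x),0)$. By \eqref{eq:exact} and
\eqref{eq:reduced}, so does the pair $(q,0)$. Hence $u_x=qe$ and
$\nabla_xe=0$. The equation $u_t=P(q)e$ is now exactly \eqref{eq:pde}.

\emph{Regularity.} We have just shown that
$E_x=(\Re q)X_1(E)+(\Im q)X_2(E)$. Differentiating $\iota\circ u$
repeatedly with this rule, we see that $\p_x^{j+1}(\iota\circ u)$ is a
polynomial in $q,\dots,\p_x^jq$ and their conjugates for
$0\leqslant j\leqslant k$. It has degree at most one in the derivatives of
order $j$, and its coefficients are smooth functions of $E$. Since $E$ is
continuous and $q\in C([-T,T];H^k_\theta)$, it follows that
$u_x\in C([-T,T];H^k(\TT;TN))$.
\end{proof}

\section{Proof of Theorem~\ref{theorem:main}}
\label{section:proof}

Only uniqueness is left. We show that every solution arises from the
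construction in Step~4.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Let $0\in I$, and let $u$ be any solution of
\eqref{eq:pde}--\eqref{eq:data} with $u_x\in C(I;H^5(\TT;TN))$. Take
$e_0,\omega,\theta,q_0$ as in Step~4; they are determined from $u_0$
alone. Define the periodic function
\[
\Phi_u=g(\nabla_x^2u_x,u_x)-\frac12g(\nabla_xu_x,\nabla_xu_x)
+\frac\lambda2g(u_x,u_x)+\frac{b+c}4g(u_x,u_x)^2.
\]
For fixed $t$, apply \eqref{eq:exact} to the component of $u_x$ in any
parallel unit field along $u(t,\cdot)$. This gives
\begin{equation}
g(u_t,J_uu_x)=\p_x\Phi_u.
\label{eq:area}
\end{equation}

For each $x\in\RR$, define a unit vector field $e$ along $u(\cdot,x)$ by
the linear equation
\[
\nabla_te=-iS\Phi_ue,\qquad e(0,x)=e_0(x).
\]
In local coordinates its coefficients are smooth functions of
$u,u_t,\Phi_u$, so they and their $x$-derivatives are continuous. Thus
$(u,e)$ is regular. The coefficients are also periodic in $x$, so
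$e(t,x+2\pi)=\bar\omega e(t,x)$.

Let $q,p,\xi,\eta$ be as in Lemma~\ref{lemma:frame}. Then $\eta=-S\Phi_u$
and $\Im(\bar qp)=g(u_t,J_uu_x)$. By \eqref{eq:structure} and
\eqref{eq:area}, $\xi_t=0$. Since $e_0$ is parallel, $\xi=0$ on
$I\times\RR$. Consequently
\[
\nabla_x^ju_x=(\p_x^jq)e,\qquad p=P(q),\qquad \eta=-S\Phi(q).
\]
In particular $\p_x^jq$ is continuous for $j\leqslant4$, and
$q(t,x+2\pi)=\omega q(t,x)$. So $q\in C(I;H^4_\theta)$, and by
\eqref{eq:structure} it solves \eqref{eq:reduced} with $q(0)=q_0$.

By Proposition~\ref{proposition:reduced}(i), $q$ is the same for every
solution $u$ with initial value $u_0$. Hence all the pairs $(u,e)$ solve
the same problem \eqref{eq:ode}, and they coincide. Together with
Theorem~\ref{theorem:existence}, this proves Theorem~\ref{theorem:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CSU}
N.-H.~Chang, J.~Shatah, and K.~Uhlenbeck,
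\textit{Schr\"odinger maps.}
Comm. Pure Appl. Math. \textbf{53} (2000), 590--602.

\bibitem{Chihara}
H.~Chihara,
\textit{Fourth-order dispersive systems on the one-dimensional torus.}
J. Pseudo-Differ. Oper. Appl. \textbf{6} (2015), 237--263.

\bibitem{CO}
H.~Chihara and E.~Onodera,
\textit{A fourth-order dispersive flow into K\"ahler manifolds.}
Z. Anal. Anwend. \textbf{34} (2015), 221--249.

\bibitem{FM}
Y.~Fukumoto and H.~K.~Moffatt,
\textit{Motion and expansion of a viscous vortex ring. Part 1. A
higher-order asymptotic formula for the velocity.}
J. Fluid Mech. \textbf{417} (2000), 1--45.

\bibitem{Hartman}
P.~Hartman,
\textit{Ordinary Differential Equations.}
Wiley, New York, 1964.

\bibitem{Hasimoto}
H.~Hasimoto,
\textit{A soliton on a vortex filament.}
J. Fluid Mech. \textbf{51} (1972), 477--485.

\bibitem{Koiso}
N.~Koiso,
\textit{The vortex filament equation and a semilinear Schr\"odinger
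equation in a Hermitian symmetric space.}
Osaka J. Math. \textbf{34} (1997), 199--214.

\bibitem{Kwon}
S.~Kwon,
\textit{On the fifth-order KdV equation: local well-posedness and lack of
uniform continuity of the solution map.}
J. Differential Equations \textbf{245} (2008), 2627--2659.

\bibitem{LPD}
M.~Lakshmanan, K.~Porsezian, and M.~Daniel,
\textit{Effect of discreteness on the continuum limit of the Heisenberg
spin chain.}
Phys. Lett. A \textbf{133} (1988), 483--488.

\bibitem{NSVZ}
A.~Nahmod, J.~Shatah, L.~Vega, and C.~Zeng,
\textit{Schr\"odinger maps and their associated frame systems.}
Int. Math. Res. Not. IMRN 2007, Art. ID rnm088.

\bibitem{O08}
E.~Onodera,
\textit{Generalized Hasimoto transform of one-dimensional dispersive flows
into compact Riemann surfaces.}
SIGMA \textbf{4} (2008), article 044.

\bibitem{Osphere}
E.~Onodera,
\textit{The initial-value problem for a fourth-order dispersive closed
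curve flow on the 2-sphere.}
Proc. Roy. Soc. Edinburgh Sect. A \textbf{147} (2017), 1243--1277.

\bibitem{O17}
E.~Onodera,
\textit{A fourth-order dispersive flow equation for closed curves on
compact Riemann surfaces.}
arXiv:1606.03915.

\bibitem{O19}
E.~Onodera,
\textit{Local existence of a fourth order dispersive curve flow on locally
hermitian symmetric spaces and the application.}
arXiv:1606.04664.

\bibitem{O22}
E.~Onodera,
\textit{Uniqueness of 1D generalized bi-Schr\"odinger flow.}
arXiv:2005.10575.

\bibitem{O24}
E.~Onodera,
\textit{Structure of a fourth-order dispersive flow equation through the
generalized Hasimoto transformation.}
arXiv:2405.00412.

\bibitem{Osys}
E.~Onodera,
\textit{Local well-posedness for a fourth-order nonlinear dispersive
system on the 1D torus.}
arXiv:2411.00452.

\bibitem{O26}
E.~Onodera,
\textit{Local well-posedness for fourth-order nonlinear dispersive systems
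on the one-dimensional torus under structural conditions.}
arXiv:2607.06301.

\bibitem{RRS}
I.~Rodnianski, Y.~A.~Rubinstein, and G.~Staffilani,
\textit{On the global well-posedness of the one-dimensional Schr\"odinger
map flow.}
Anal. PDE \textbf{2} (2009), 187--209.

\bibitem{Segata}
J.~Segata,
\textit{Refined energy inequality with application to well-posedness for
the fourth order nonlinear Schr\"odinger type equation on torus.}
J. Differential Equations \textbf{252} (2012), 5994--6011.

\bibitem{Terng}
C.-L.~Terng,
\textit{Dispersive geometric curve flows.}
arXiv:1411.2065.

\end{thebibliography}
\end{document}
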